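\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\ve{\varepsilon}
\def\sA{\mathsf A}
\def\sB{\mathsf B}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Phase transition for the multi-state hard-core model]{The order of the phase transition for the multi-state hard-core model with large capacity on a Cayley tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hard-core model with spin values $0,1,\dots,C$ and activity $\lambda$ on a Cayley tree of order $k\geq 2$. Its phase transition has been predicted to be of first order for even $C$ and of second order for odd $C$. For every $k$ we prove this for all but finitely many $C$. We also show that the critical activity tends to $1$ as $C\to\infty$, although the continuous version of the model has no phase transition. The boundary law equation is reduced to a recursion in the plane. The order of the transition is then decided by the splitting of a separatrix, whose sign and shape we find by counting complex homoclinic orbits.
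\end{abstract}
\maketitle

{\bf Mathematics Subject Classifications (2020).} 82B26 (primary); 60K35, 37C29 (secondary)

{\bf Key words.} {\em Hard-core model, loss network, Cayley tree, Gibbs measure, boundary law, homoclinic orbit}.

\section{Introduction}
In the multi-state hard-core model a configuration $\sigma$ assigns to each vertex of a graph a spin from $\{0,1,\dots,C\}$. It has the formal weight
$$
\prod_x\lambda^{\sigma(x)}\prod_{\langle x,y\rangle}\mathbf 1\{\sigma(x)+\sigma(y)\le C\},
$$
where $\lambda>0$ is the activity, the integer $C\ge1$ is the capacity, and the second product runs over the edges.

For $C=1$ this is the usual hard-core lattice gas. On the Cayley tree of order $k$ it has a second order transition at $\lambda=k^k/(k-1)^{k+1}$, see \cite{Kel}. Larger capacities come from the description of multicast calls in loss networks. Numerical experiments of Ramanan, Sengupta, Ziedins and Mitra \cite{RSZM} on such networks indicated that the nature of the transition depends on the parity of $C$. For the model above the prediction is that the transition is of first order for even $C$ and of second order for odd $C$.

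The strongest rigorous results we know of are due to Galvin, Martinelli, Ramanan and Tetali \cite{GMRT}. They proved that the transition is of first order for $C=2$ and all $k$. For fixed $C$ and sufficiently large $k$ they confined it to a short interval, and showed that it is of first order if $C$ is even. On a given tree this leaves the large capacities open, and we are not aware of a proof of second order behaviour for any odd $C\ge3$.

The difficulty with large $C$ can be seen from the work of Gamarnik and Ramanan \cite{GR}. They reduced the model with spins in $[0,1]$ to an integrable differential equation and proved that its Gibbs measure is unique for every activity. For large $C$ the transition is therefore a pure discreteness effect. It is governed by the splitting of a separatrix of a map close to the identity. Such splittings are exponentially small. They are usually studied by matched asymptotics, which leads to a Stokes constant that has to be examined separately for each map, see \cite{Gel}, \cite{BGM}.

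Our starting point is an idea of Henning, K\"ulske, Le Ny and Rozikov \cite[Section 4.1]{HKLR}. For the SOS model they eliminated the sums in the boundary law equation by taking differences in the spin variable, and obtained a recursion of second order. (A link between Gibbs measures on trees and homoclinic orbits is the subject of the recent paper \cite{AM}.) We apply the same device to the kernel $\mathbf 1\{i+j\le C\}$. The resulting recursion does not depend on $C$, which only fixes the length of the orbit, and it is a polynomial automorphism of $\mathbb C^2$. This allows us to replace asymptotic analysis by an exact count. We single out a class of complex homoclinic orbits whose number cannot change with the parameters, and we find this number in the anti-integrable limit of Aubry and Abramovici \cite{AA}. The use of complex intersections to control real ones is familiar from the theory of H\'enon maps, see e.g.\ \cite{BS}.

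Our main result, Theorem \ref{main}, confirms the parity prediction for every $k\ge2$ and all $C\ge C_0(k)$. The finitely many remaining capacities are not settled here.

Section 2 fixes the notation, and Section 3 derives the recursion. In Section 4 we count its primary homoclinic orbits. Section 5 returns to finite capacities and determines the order of the transition.

\section{Preliminaries}

{\it Cayley tree.} Fix an integer $k\ge2$. By $\Gamma^k$ we denote the infinite tree in which every vertex has $k+1$ neighbours. We choose a root $o$ and call a vertex even or odd according to its distance from $o$. All constants below may depend on $k$.

{\it Gibbs measures.} A configuration is admissible if $\sigma(x)+\sigma(y)\le C$ on every edge. A probability measure on admissible configurations is a Gibbs measure if, given the spins outside any finite set $\Lambda$, each admissible completion has probability proportional to $\prod_{x\in\Lambda}\lambda^{\sigma(x)}$.

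The model becomes monotone when the order of the spins is reversed at the odd vertices. Hence there are a largest and a smallest Gibbs measure, $\mu^+$ and $\mu^-$. They are limits of finite-volume measures with constant boundary conditions, and the Gibbs measure is unique if and only if their marginals at $o$ agree, see \cite{GMRT}.

{\it Order of the transition.} Let $\delta(\lambda)$ be the total variation distance between these two marginals, and let
$$\lambda_c=\lambda_c(k,C)=\inf\{\lambda>0:\delta(\lambda)>0\}.$$
The transition is of {\it first order} if $\delta(\lambda_c)>0$, so that $\delta$ jumps at $\lambda_c$. It is of {\it second order} if $\delta$ is continuous at $\lambda_c$.

\section{Boundary laws and a recursion in the plane}

\begin{defn}
A {\em two-periodic boundary law} is a pair $f,g\in(0,\infty)^{\{0,\dots,C\}}$, each taken up to a positive factor, such that for some $c,c'>0$
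\begin{equation}\label{bl}
f_i=c\,\lambda^i\Big(\sum_{j\le C-i}g_j\Big)^k,\qquad g_i=c'\lambda^i\Big(\sum_{j\le C-i}f_j\Big)^k,\qquad 0\le i\le C.
\end{equation}
\end{defn}

Every such pair defines a Gibbs measure, whose marginal at $o$ is proportional to $\lambda^i(\sum_{j\le C-i}g_j)^{k+1}$, and $\mu^\pm$ arise in this way (see \cite{Z}, \cite[Chapter 12]{Ge}, \cite{GMRT}). In the spirit of \cite{HKLR} we introduce the partial sums and their relative increments,
$$
L_i=\sum_{j\le i}f_j,\qquad R_i=\sum_{j\le C-i}g_j,\qquad r_i=\frac{f_i}{L_i},\qquad s_i=\frac{g_{C-i}}{R_i}.
$$

\begin{pro}\label{red}
Two-periodic boundary laws correspond bijectively to the solutions of
\begin{equation}\label{rs}
\frac{r_{i+1}}{1-r_{i+1}}=\lambda r_i(1-s_i)^k,\qquad \frac{s_i}{1-s_i}=\lambda s_{i+1}(1-r_{i+1})^k,\qquad 0\le i<C,
\end{equation}
with $r_0=s_C=1$ and all other entries in $(0,1)$. The Gibbs measure is unique if and only if there is only one such solution.
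\end{pro}
\begin{proof}
We have $1-r_{i+1}=L_i/L_{i+1}$ and $1-s_i=R_{i+1}/R_i$. So positive vectors $f,g$ modulo factors correspond bijectively to sequences $r,s$ with the stated range. Moreover,
$$\frac{r_{i+1}}{1-r_{i+1}}=r_i\frac{f_{i+1}}{f_i},\qquad \frac{s_i}{1-s_i}=s_{i+1}\frac{g_{C-i}}{g_{C-i-1}}.$$
Thus \eqref{rs} consists of the quotients of consecutive equations in \eqref{bl}. Consecutive values of the marginal at $o$ have the ratio $\lambda(1-s_i)^{k+1}$, so different solutions give different measures.
\end{proof}

It will be useful to allow two activities. Put $\chi(t)=t/(1+t)$ and
$$
\sA(r,s)=\big(\chi(\lambda_1r(1-s)^k),\,s\big),\qquad \sB(r,s)=\Big(r,\,\frac{s}{\lambda_2(1-s)(1-r)^k}\Big),\qquad T=\sB\circ\sA .
$$
Unless stated otherwise $\lambda_1=\lambda_2=\lambda$. Write $P_{2i}=(r_i,s_i)$ and $P_{2i+1}=(r_{i+1},s_i)$. Then \eqref{rs} says that $P_0,\dots,P_{2C}$ are obtained by applying $\sA$ and $\sB$ alternately, starting on the wall $r=1$ and ending on the wall $s=1$. Let $W_n$ be the image of the line $r=1$ after $n$ of these steps. We put $w=s/r$ and write $w_n$ for its value at $P_n$.

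Let $\iota(r,s)=(s,r)$. The reflection $(P_n)\mapsto(\iota P_{2C-n})$ maps solutions to solutions. A solution is {\it symmetric} if it equals its reflection, that is, if $w_C=1$.

\begin{lemma}\label{order}
Let $\bar r_i=(1+\lambda^{-1}+\dots+\lambda^{-i})^{-1}$.
\begin{itemize}
\item[1.] Every solution satisfies $r_i\le\bar r_i$ and $s_i\le\bar r_{C-i}$.
\item[2.] There is a {\em maximal} solution, for which all $r_i$ are largest and all $s_i$ are smallest. Along it $w_n$ is non-decreasing. If it is symmetric, it is the only solution.
\end{itemize}
\end{lemma}
\begin{proof}
The sequence $\bar r_i$ solves the first equation of \eqref{rs} with $s\equiv0$, which gives the first assertion.

Solving \eqref{rs} for $r_{i+1}$ and $s_i$, we see that the solutions are the fixed points of a continuous self-map of $[0,1]^{2C}$. This map is monotone if ``larger'' means larger $r$ and smaller $s$. It therefore has a largest fixed point $(r_i,s_i)$, which dominates every point lying below its own image. The shifted sequence $(r_{i+1},s_{i+1})$, with $r_{C+1}=0$, is such a point. Hence $r_{i+1}\le r_i$ and $s_{i+1}\ge s_i$. Finally, the reflection of the largest fixed point is the smallest one.
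\end{proof}

\begin{lemma}\label{shoot}
Consider a symmetric solution, and suppose that near $P_C$ the curve $W_C$ is a graph $r+s=\gamma(w)$.
\begin{itemize}
\item[1.] If $\gamma'(1)<0$, there are several solutions for all activities near $\lambda$.
\item[2.] If $\gamma'(1)>0$ and the solution is unique, it is unique for all activities near $\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
Regard $P_n$ as a function of $s_0$, so that the equation to be solved is $s_C=1$. If $(r',s')$ is the derivative of $P_C$, then $\iota W_C$ has the tangent $(s',r')$. The steps from $P_C$ to $P_{2C}$ have positive Jacobians and send these two vectors to $dP_{2C}/ds_0$ and $(1,0)$. Therefore $ds_C/ds_0$ has the sign of $s'^2-r'^2$, which is the sign of $\gamma'(1)$.

Let $s_0$ increase from $0$. The first of the $s_i$ to reach $1$ is $s_C$, because $s_i\to1$ forces $s_{i+1}\to\infty$. So there is always a solution with $ds_C/ds_0\ge0$. A solution with $ds_C/ds_0<0$ is a different one, and it persists under small changes of $\lambda$. The second assertion follows from the implicit function theorem, since limits of solutions are solutions.
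\end{proof}

\section{Solutions without walls}

\subsection{A polynomial form of the recursion}
Let $(\theta_1,\theta_2)$ belong to
$$\mathcal D=\{(\theta_1,\theta_2)\in(0,1)^2:\ \theta_1^3<\theta_2,\ \theta_2^3<\theta_1\}$$
and consider the system
\begin{equation}\label{uv}
u_i=\theta_1u_{i-1}+v_i^k,\qquad v_i=\theta_2v_{i+1}+u_i^k,\qquad i\in\Z .
\end{equation}
For $r_i=v_i^k/u_i$ and $s_i=u_i^k/v_i$ we get
\begin{equation}\label{ratio}
1-r_i=\theta_1u_{i-1}/u_i,\qquad 1-s_i=\theta_2v_{i+1}/v_i .
\end{equation}
Hence $(r_i,s_i)$ is an orbit of $T$ with $\lambda_1=\theta_1^{-1}\theta_2^{-k}$ and $\lambda_2=\theta_2^{-1}\theta_1^{-k}$. Conversely $u^{k^2-1}=rs^k$ and $v^{k^2-1}=r^ks$. We put $\xi=rs=(uv)^{k-1}$.

The map $(u_i,v_i)\mapsto(u_{i+1},v_{i+1})$ is a polynomial automorphism of $\mathbb C^2$ with a saddle at $0$. Its unstable manifold is the image of an entire injective immersion $(U(z),V(z))$, with $V(z)=z+\cdots$, on which the map acts by $z\mapsto z/\theta_2$. The stable manifold is given by $(\tilde V(z'),\tilde U(z'))$, where the tilde means that $\theta_1$ and $\theta_2$ are exchanged. These functions have real coefficients and depend continuously on the parameters.

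By an {\it orbit} we mean in this section a non-zero complex solution of \eqref{uv} tending to $0$ as $i\to\pm\infty$. Orbits correspond to the solutions $(z,z')\ne(0,0)$ of
\begin{equation}\label{int}
U(z)=\tilde V(z'),\qquad V(z)=\tilde U(z').
\end{equation}
The $i$th point of an orbit has the parameters $z_i=\theta_2^{-i}z$ and $z_i'=\theta_1^iz'$. Convergence of orbits means convergence of $(z,z')$. When counting, we identify orbits which differ by a shift of $i$.

The system \eqref{uv} is invariant under $(u,v)\mapsto(\omega^ku,\omega v)$ if $\omega^{k^2-1}=1$. So on the unstable manifold $r$ and $s$ are, near $0$, real power series in $y=z^{k^2-1}$. Since $U(z)=z^k/r_*+\cdots$ with $r_*=1-1/\lambda_1$, linearizing $\sA$ gives
\begin{equation}\label{tail}
s=c_0y+O(y^2),\qquad r=r_*-c_1y+O(y^2),\qquad c_0,c_1>0 .
\end{equation}

\begin{lemma}\label{iso}
Every orbit satisfies $|u_i|,|v_i|\le2$. The solutions of \eqref{int} are isolated.
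\end{lemma}
\begin{proof}
If $M$ is the largest modulus of an entry, then \eqref{uv} gives $M^k\le2M$.

The second assertion is a variant of Ushiki's theorem \cite{Us}. Both parametrizations are injective immersions. A one-dimensional component of \eqref{int} is therefore the graph of a univalent function $z'=F(z)$ on a domain $D$. As the graph is closed, $|F|\to\infty$ at every finite boundary point of $D$. By Rad\'o's theorem, a continuous function which is holomorphic off its zero set is holomorphic. Thus $1/F$, extended by $0$, is meromorphic on $\mathbb C$, and $D$ is dense. But $|V|\le2$ on $D$, so $V$ is constant, a contradiction.
\end{proof}

Each orbit thus has a finite multiplicity $m\ge1$, and $m=1$ exactly when the intersection is transversal. After a small change of the parameters there are exactly $m$ orbits near it, counted with multiplicity.

\subsection{A class of complex orbits}
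For non-zero entries put $\phi_i=\Arg u_i$ and $\psi_i=\Arg v_i$ (principal values), and
$$
a_i=\phi_i-k\psi_i,\qquad b_i=k\phi_i-\psi_i,\qquad \alpha_i=\phi_{i-1}-\phi_i,\qquad\beta_i=\psi_i-\psi_{i+1}.
$$

\begin{defn}\label{prim}
An orbit is {\em upper} if its entries are non-zero and $a_i,b_i\in(0,\pi)$ for all $i$. It is {\em lower} if its complex conjugate is upper. It is {\em real primary} if its entries are positive and, for some $J$, we have $d\xi_i/dz\ge0$ along the unstable manifold for all $i\le J$, and $d\xi_i/dz'\ge0$ along the stable manifold for all $i>J$. Orbits of these three kinds are called {\em primary}.
\end{defn}

For an upper orbit, $\phi_i$ and $-\psi_i$ lie in $(-\frac{\pi}{k^2-1},\frac{k\pi}{k^2-1})$, an interval of length at most $\pi$. By \eqref{ratio}, $a_i$ and $\alpha_i$ are then the angles at $0$ and $1$ of the triangle $0,1,r_i$, which lies in the lower half-plane. Likewise $b_i$ and $\beta_i$ are the angles at $0$ and $1$ of the triangle $0,1,s_i$, which lies in the upper half-plane. In particular $\phi_i$ and $\psi_i$ decrease, and
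\begin{equation}\label{ang}
a_i+k\beta_i=a_{i+1}+\alpha_{i+1}<\pi,\qquad b_{i+1}+k\alpha_{i+1}=b_i+\beta_i<\pi .
\end{equation}
The sequence $(\bar v_{-i},\bar u_{-i})$ is again upper, for the exchanged parameters. So every statement about the left end of an upper orbit has a counterpart for the right end.

\begin{lemma}\label{growth}
Let $(u_i,v_i)_{i\le N}$ lie on the unstable manifold and be bounded by $2$. Assume that $a_i,b_i\in(0,\pi)$ for $i\le N$ and that $\phi_N+\psi_N\ge0$. Then $|z_N|\le K$, where $K$ is locally uniform on $\mathcal D$.
\end{lemma}
\begin{proof}
Shift the index so that $\eta\theta_2\le|z_0|\le\eta$ for a small fixed $\eta$. Then $|u_0|$ and $|v_0|$ are bounded below, and we have to bound $N$ from above. We may assume $N>0$. By the law of sines, for $i<N$,
$$
\theta_2\frac{|v_{i+1}|}{|v_i|}=|1-s_i|=\frac{\sin b_i}{\sin(b_i+\beta_i)}\ge\frac{b_i}{b_i+\beta_i}\ge e^{-\beta_i/b_i}.
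$$
For $i\le N$ we have $\phi_i>k\psi_i$ and $\phi_i\ge-\psi_i$. Hence $\phi_i>0$ and $b_i\ge3\max(\psi_i,\phi_i/2)$.

Let $n$ be the last index in $[0,N]$ with $\psi_n\ge0$, or $n=0$ if there is none. Then $\im v_i^k\ge0$ for $1\le i\le n$, so $\im u_n\ge\theta_1^n\im u_0$. Since $\phi_0\le2\pi/3$, this gives $\phi_n\ge c\,\theta_1^n\phi_0$ with $c>0$.

Write $\beta_i/b_i=\int_{\psi_{i+1}}^{\psi_i}dt/b_i$. Where $t>0$ we have $b_i\ge3\max(t,\phi_n/2)$. Where $t<0$ we have $b_i\ge\phi_N\ge|\psi_N|$. As $2\psi_0\le\phi_0$, it follows that
$$\sum_{0\le i<N}\frac{\beta_i}{b_i}\le\frac43+\frac13\log\frac{\phi_0}{\phi_n}.$$
Thus $2\ge|v_N|\ge c'(\theta_1^{1/3}/\theta_2)^N$ with $c'>0$, and $\theta_1^{1/3}/\theta_2>1$.
\end{proof}

\begin{lemma}\label{clopen}
Let the parameters vary in $\mathcal D$.
\begin{itemize}
\item[1.] All orbits sufficiently close to an upper orbit are upper.
\item[2.] A sequence of upper orbits with parameters converging in $\mathcal D$ has, after shifts, a subsequence converging to an upper orbit or to a real primary orbit.
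\end{itemize}
\end{lemma}
\begin{proof}
For an upper orbit $a_i\to0$ and $b_i\to(k^2-1)\Arg z$ as $i\to-\infty$. This limit is neither $0$ nor $\pi$, since otherwise $y$, and with it all $r_i$ and $s_i$, would be real. Thus
$$0<\Arg z<\frac{\pi}{k^2-1},\qquad\text{and similarly}\qquad 0<-\Arg z'<\frac{\pi}{k^2-1}.$$
By \eqref{tail}, all sufficiently small $z$ in this sector give $a,b\in(0,\pi)$, and the same holds for $z'$. Only finitely many strict inequalities remain, which proves the first assertion.

The sequence $\phi_i+\psi_i=(\Arg\xi_i)/(k-1)$ decreases from a positive to a negative limit. Shift each orbit so that $0$ is the last index where it is non-negative. By Lemma \ref{growth} and its counterpart, $z$ and $z'$ are bounded. Pass to a subsequence along which they and all angles converge. The limit is not $(0,0)$, because the two manifolds are transversal there. It is therefore an orbit, and the limiting angles are non-negative and satisfy \eqref{ang} with $\le\pi$ in place of $<\pi$.

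Suppose that $v_i=0$ in the limit. Then $u_i=\theta_1u_{i-1}\ne0$, $v_{i-1}=u_{i-1}^k$ and $\theta_2v_{i+1}=-u_i^k$. Hence $\alpha_i=0$ and $\beta_{i-1}+\beta_i\ge\pi$. This gives $a_i+k\beta_i=a_{i-1}+k(\beta_{i-1}+\beta_i)\ge2\pi$, which is impossible. In the same way $u_i\neq0$.

If no $r_i$ or $s_i$ is real, the limit is upper. Otherwise we may assume by symmetry that some $r_j$ is real. By \eqref{ang} we have $\alpha_j\le\pi/k$, so $\alpha_j=0$ and $a_j\in\{0,\pi\}$. If $a_j=0$, then $a_{j-1}=\beta_{j-1}=0$. If $a_j=\pi$, then $\beta_j=0$. In both cases one pair $(r_i,s_i)$ is real, and hence all are. Then all $\alpha_i$ and $\beta_i$ vanish, so $a_i$ and $b_i$ are constant. They are zero, because $r_i$ has a positive limit at $-\infty$ and $s_i$ at $+\infty$. Thus the entries are positive. Dividing $\Arg\xi_i$ by $\Arg z$ for $i\le0$, and by $\Arg z'$ for $i>0$, and passing to the limit, we obtain the inequalities of Definition \ref{prim} with $J=0$.
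\end{proof}

\subsection{The number of primary orbits}
In this subsection $\theta_1=\theta_2=\theta$, so $\lambda=\theta^{-k-1}$. We regard $r$, $s$ and $\xi$ as functions of $z>0$ on the unstable manifold. On the stable manifold the same functions appear, with $r$ and $s$ exchanged.

\begin{lemma}\label{sheet}
The derivative $\xi'$ has a first positive zero $z^*$, which depends continuously on $\theta$. Moreover,
\begin{itemize}
\item[1.] $r'<0<s'$ on $(0,z^*]$, and $s<1/k$ on $(0,\theta z^*]$;
\item[2.] $\xi'(z)<0$ if $z^*<z\le z^*/\theta$ and $s(\theta z)<1$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $p=-\xi'/r'$. Call an interval $(0,\bar z)$ good if on it $0<r<1$, $r'<0$, $p>0$ and $p'<0$. On a good interval $\xi$ and $s$ are positive and increasing. Where $s<1$, put
$$h=\lambda r(1-s)^k,\qquad\hat\xi=\frac{hs}{1-s},\qquad\hat p=-\frac{\hat\xi'}{h'} .$$
Then $h'<0$, $r(z/\theta)=\chi(h)$ and $\xi(z/\theta)=\hat\xi(1+h)^{k-1}/\lambda$. Differentiation gives
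\begin{equation}\label{pp}
\hat p=\frac{p(1-ks)-(k-1)s^2}{(1-s)(1+kp+(k-1)s)},\qquad p(z/\theta)=\frac{(1+h)^{k+1}}{\lambda}\Big[\hat p-\frac{(k-1)\hat\xi}{1+h}\Big].
\end{equation}
The first expression increases with $p$. Where it is non-negative we have $s<1/k$, and it has a negative derivative with respect to $s$. Along a good interval $\hat p$ therefore decreases while it is non-negative, and it stays negative afterwards. The bracket in \eqref{pp} has a negative derivative while $\hat p\ge0$ and is negative once $\hat p\le0$. Consequently $p(z/\theta)$ decreases while it is positive, has at most one zero, which is simple, and is negative after it.

Short intervals are good. Indeed, $p=p_0+p_1y+\cdots$ with $p_0>0$ by \eqref{tail}. At $y=0$ we have $1+h=\lambda$, and \eqref{pp} gives $1+kp_0=\lambda^k$. One step multiplies $y$ by $\lambda^{k-1}$. By the signs just found, the linear terms in \eqref{pp} give $\lambda^{k-1}p_1<\lambda^{-k}p_1$, so $p_1<0$.

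By induction $(0,z^*)$ is good and both assertions hold, where possibly $z^*=\infty$. For $z<\theta z^*$ we have $r,s<1$, hence $u,v<1$, and Lemma \ref{growth} applies to $z_N=z+\mathrm i\eta$ with small $\eta>0$. So $z^*$ is finite. As a simple first zero it is continuous in $\theta$.
\end{proof}

By this lemma a positive orbit is real primary if and only if $z_J\le z^*$ and $z'_{J+1}\le z^*$ for some $J$. Call an orbit {\it site-symmetric} if $z_J=z_J'$ for some $J$, and {\it bond-symmetric} if $z_J=z'_{J+1}$ for some $J$. Its {\it centre} $P_{2J}$, respectively $P_{2J+1}$, then lies on the diagonal $r=s$. At the centre the stable curve is the mirror image of the unstable one. No orbit has both symmetries, since it would be periodic.

\begin{thm}\label{two}
For every $\theta\in(0,1)$ there are exactly two primary orbits. Both are real and transversal. One is site-symmetric, and at its centre the unstable curve has slope $-1<dr/ds<0$. The other is bond-symmetric, and at its centre $dr/ds<-1$.
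\end{thm}
\begin{proof}
Let $I$ be the set of $\theta$ for which the statement holds.

{\sl $I$ contains all small $\theta$.} By Lemma \ref{iso}, each $(u_i,v_i)$ is within $O(\theta)$ of a solution of $u=v^k$, $v=u^k$, which we call its symbol. These solutions are finitely many and simple. The difference $d$ of two orbits with the same symbols thus satisfies $\|d\|_\infty\le K\theta\|d\|_\infty$, so an orbit is determined by its symbols.

At a non-zero symbol $r_i$ and $s_i$ are close to $1$. For an upper orbit $a_i$ and $b_i$ are then small, and the symbol is $(1,1)$. So all symbols are real, and the orbit equals its conjugate, a contradiction. For a real primary orbit, Lemma \ref{sheet} gives $s_i<1/k$ for $i<J$ and $r_i<1/k$ for $i>J+1$. Non-zero symbols can therefore occur only at $J$ and $J+1$, which leaves at most two orbits.

As $\theta\to0$ we have $(U,V)\to(z^k,z)$ locally uniformly, so $z^*>2$. Each of the equations $U=V$ and $\theta U=V-U^k$ has a real root near $1$. These roots give a site-symmetric and a bond-symmetric real primary orbit. At the centre of the first, $\xi'>0$ means $dr/ds>-1$. At the centre of the second, $s>1/k$ gives $\hat p<0$, which means $dr/ds<-1$.

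{\sl $I$ is open.} Let $\theta\in I$. The two orbits persist with their symmetries and slope inequalities. We claim that they satisfy $z_J,z'_{J+1}<z^*$, so that they also remain primary. This follows from a general observation: if a real primary orbit has $z_J=z^*$, then $\xi(z_J')=\xi(z^*)$ forces $z'_J=z^*$ by Lemma \ref{sheet}. Such an orbit is site-symmetric with slope $-1$, hence not transversal. The case $z'_{J+1}=z^*$ is the same.

Every sequence of primary orbits with converging parameters has, after shifts, a subsequence converging to a primary orbit. For non-real orbits this is Lemma \ref{clopen}. For real ones it follows from the continuity of $z^*$, since a non-negative orbit is positive by \eqref{uv}. Hence no further primary orbits exist near $\theta$.

{\sl $I$ is closed.} Let $\theta^{(m)}\in I$ converge to $\theta\in(0,1)$. We claim that for large $m$ all orbits for $\theta^{(m)}$ near a primary orbit $X$ for $\theta$ are primary. For non-real $X$ this is Lemma \ref{clopen}. Let $X$ be real.

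Consider a non-real orbit near $X$, say with $\im z>0$. Lemma \ref{sheet} and \eqref{tail} give $\im r_i<0<\im s_i$ for $i\le J$. Since $h'<0$, we also get $\im r_{J+1}<0$. As $r_{J+1}=s(z'_{J+1})$, it follows that $\im z'<0$, and then $\im r_i<0<\im s_i$ for all $i>J$. All arguments are small, so the orbit is upper.

Real orbits near $X$ are primary if $X$ has $z_J,z'_{J+1}<z^*$. Otherwise, by the observation above, we may assume that $X$ has $z_J=z'_J=z^*$. A real orbit near $X$ is then primary unless both $z_J$ and $z_J'$ exceed $z^*(\theta^{(m)})$. In that case $\xi(z_J)=\xi(z'_J)$ gives $z_J=z'_J$, and so $r(z_J)=s(z_J)$. This is impossible, because $s/r$ increases strictly up to and slightly beyond $z^*$, and for $\theta^{(m)}\in I$ it takes the value $1$ before $z^*$. The claim is proved.

Thus the total multiplicity of the primary orbits for $\theta$ is at most two. The limits of the two symmetric orbits are distinct primary orbits. So they are the only ones and are transversal, and the slope inequalities remain strict.
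\end{proof}

\section{Large capacities}
We return to \eqref{rs} and write $\ell=\log\lambda$.

\subsection{A region of uniqueness}

\begin{pro}\label{uniq}
For every $K>0$ and all sufficiently large $C$, the solution of \eqref{rs} is unique whenever $\ell\le K/C$.
\end{pro}
\begin{proof}
Put $\ell_+=\max(\ell,0)$ and $\tau=2e^K/C$. For $j\le C$ and large $C$ we have
$$(1+\eta)\ell_+\le\bar r_j\le e^K/(j+1),$$
with $\eta=\eta(K)>0$. We show by induction that $W_{2j}$ contains a graph $r=\varrho_j(s)$, $0\le s\le\tau$, with $\varrho_j(0)=\bar r_j$ and $Z:=-\varrho_j'\in[0,1)$.

This holds for $\varrho_0=1$. With $h=\lambda r(1-s)^k\in(0,2]$, the image of the $j$th graph under $T$ has slope $-Z^+$, where
$$
Z^+=\frac{\lambda(1-s)H}{(1+h)^{k+1}(1+h-ksH)},\qquad H=\lambda(1-s)^{k+1}Z+kh .
$$
The last factor in the denominator is positive, which means that the new coordinate $s$ increases along the image. It reaches $\tau$, because $\lambda(1-\tau)\le1$.

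Replacing $Z$ by $1$ and $\lambda$ by $e^{\ell_+}$ we obtain a smooth upper bound $F(\ell_+,h,s)$ for $Z^+$. It satisfies
$$
F(0,h,0)=\frac{1+kh}{(1+h)^{k+2}},\qquad \log F=2(\ell_+-h-s)+O\big((\ell_++h+s)^2\big).
$$
Since $Z<1$, we have $r+s\ge\bar r_j$, and hence $h+s\ge(1+\eta/2)\ell_+$. The second formula now gives $Z^+<1$ for $h\le h_0(\eta)$. The first gives $Z^+<1$ for $h_0\le h\le2$ when $C$ is large. This completes the induction.

Let $m=\lfloor C/2\rfloor$. By Lemma \ref{order}, a solution has $s_j\le\tau$ for $j\le m$ and $r_j\le\tau$ for $j\ge m$. Therefore $r_m=\varrho_m(s_m)$ and $s_m=\varrho_{C-m}(r_m)$. These two equations have at most one solution.
\end{proof}

\subsection{The influence of the walls}
From now on $\ell>0$ is small. Let $\lambda_1=e^{\ell(1+\ve)}$ and $\lambda_2=e^{\ell(1-\ve)}$, where $\ve$ is a small auxiliary parameter. We use the coordinates $w=s/r$ and $S=(r+s)/\ell$. On compact sets with $w\ne-1$, the maps $\sA$ and $\sB$ are $O(\ell)$-close to the identity. Up to $O(\ell^2)$, the map $T$ is the time-$\ell$ map of
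\begin{equation}\label{ode}
\dot w=w\big((k+1)S-2\big),\qquad \dot S=S\Big(\frac{w-1}{w+1}(S-1)+\ve\Big).
\end{equation}
Let $\Omega=\{|w|<2,\ \mathrm{Re}\,w>-1/2\}$. For small complex $\ve$, the unstable manifold of the saddle $(0,1+\ve)$ of \eqref{ode} contains a graph $S=G(w,\ve)$ over $\Omega$, and $G(w,0)=1$. The derivative $q=\partial_\ve G(\cdot,0)$ solves
$$(k-1)wq'=\frac{w-1}{w+1}\,q+1,\qquad q(0)=1 .$$
At a first positive zero we would have $q'>0$, so $q(1)>0$.

\begin{lemma}\label{graphs}
There are $d,\ve_0,K_0>0$ such that the following holds for all small $\ell$.
\begin{itemize}
\item[1.] For $|\ve|<\ve_0$, the unstable manifold of $T$ at $(r_*,0)$ and its image under $\sA$ contain holomorphic graphs $S=G_0(w,\ve)$ and $S=G_1(w,\ve)$ over $\Omega$. Both converge uniformly to $G$ as $\ell\to0$.
\item[2.] For $\ve=0$ and $\ell n\ge K_0$, the curve $W_n$ contains a holomorphic graph
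$$S=G_{n\bmod2}(w,0)+E_n(w),\quad w\in\Omega,\qquad E_n(0)=(\bar r_{\lceil n/2\rceil}-r_*)/\ell>0 .$$
We have $E_{n+2}<E_n$ on $[0,2)$, and uniformly on $\Omega$
\begin{equation}\label{prof}
E_n(w)/E_n(0)\to(1+w)^{2/(k-1)}\qquad\text{as }\ell\to0,\ \ell n\to\infty .
\end{equation}
\item[3.] Suppose a sequence $(P_n)$ starting on $r=1$ has $0\le w_n\le d$ up to an even index $n\ge K_0/\ell$. From then on it lies on these graphs as long as $w_n<2$.
\end{itemize}
\end{lemma}
\begin{proof}
{\sl A small disc.} In the variables $M=1/r$ and $w$, the map $T$ reads
$$
M^+=1+\frac{M}{\lambda_1}\Big(1-\frac wM\Big)^{-k},\qquad w^+=e^{-2\ell}\,w\,\Big[\Big(1-\frac wM\Big)\Big(1-\frac1{M^+}\Big)\Big]^{-k-1}.
$$
Let $M_j$ be either the sequence $1/\bar r_j$, with $\ve=0$, or the constant sequence $1/r_*$. In both cases $|M_{j+1}|-|M_j/\lambda_1|\ge1/2$. Consider a holomorphic graph over $|w|\le d$ with
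\begin{equation}\label{lip}
|M-M_j|\le4k|M_j||w| .
\end{equation}
For small $d$ we obtain
$$|M^+-M_{j+1}|\le\big(4k|M_j/\lambda_1|+2k\big)|w|\le4k|M_{j+1}||w|$$
and
$$\log|w^+/w|\ge-2\ell+(k+1-O(d+\ell))\,\mathrm{Re}\,M_{j+1}^{-1}\ge\ell/3 .$$
Here we used $\mathrm{Re}\,M_{j+1}^{-1}\ge\ell(1-O(\ve_0+\ell))$. By the argument principle $w^+$ takes each value in the disc exactly once. So the part of the image over the disc is a graph satisfying \eqref{lip} with $j+1$ in place of $j$.

Starting from constant graphs we get pieces of all $W_{2j}$ in the first case. In the second case any limit graph consists of points whose backward orbits tend to the saddle, so it is a piece of the unstable manifold.

{\sl The limit.} Let $\ell\to0$ and, in the first case, $\ell j\to\infty$. Backward orbits on these graphs converge along subsequences to solutions of \eqref{ode} on $(-\infty,0]$. They satisfy $|w(t)|\le de^{t/3}$ and, by \eqref{lip}, tend to the saddle. Hence the graphs converge to $G$. A further $\lfloor t_0/\ell\rfloor$ iterations, with $t_0$ fixed and large, approximate the time-$t_0$ flow and extend the graphs over a neighbourhood of $\overline\Omega$. Applying $\sA$ gives the graphs of odd index. By analytic continuation each graph is mapped into the next one wherever the latter is defined. This proves assertions 1 and 3 and the existence of $E_n$.

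Points of the graphs with $w\in[0,2)$ have real backward orbits, along which $\sA$ and $\sB$ are injective. Since $r<1$ on the real part of $W_2$ that they meet, the graphs with indices $n$ and $n+2$ are disjoint over $[0,2)$. Their order is that at $w=0$.

{\sl Proof of \eqref{prof}.} Use the coordinate $E=S-G_0(w,0)$. The curve $E=0$ is invariant, so $T$ acts by $E^+=E\,(1+\ell\,\Pi_\ell(w,E))$. Here $\Pi_\ell$ is holomorphic and converges locally uniformly to $(1+E)(w-1)/(w+1)$.

Let $(w^i,E^i)$, $j_1\le i\le j$, with $j_1=\lceil1/\ell\rceil$, be the backward orbit of a point on the graph in $W_{2j}$. Let $(0,E_0^i)$ be the backward orbit of the point with $w=0$. By the estimates above, $|w^i|+|E^i-E^i_0|\le Ke^{-\ell(j-i)/3}$, and $E_0^{j_1}$ is bounded away from $0$. Dominated convergence, with $w(t)=we^{(k-1)t}$, gives
$$
\log\frac{E_{2j}(w)}{E_{2j}(0)}=\log\frac{E^{j_1}}{E_0^{j_1}}+\sum_{i=j_1}^{j-1}\log\frac{1+\ell\,\Pi_\ell(w^i,E^i)}{1+\ell\,\Pi_\ell(0,E_0^i)}\longrightarrow\int_{-\infty}^0\frac{2w(t)\,dt}{1+w(t)} .
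$$
The integral equals $\frac2{k-1}\log(1+w)$. The step $\sA$ changes $w$ by $O(\ell)$ and the distance between two graphs by a factor $1+O(\ell)$. This covers odd $n$.
\end{proof}

\subsection{The shape of the splitting}
On the graph $G_0$ we have $\xi=\ell^2G_0^2\,w/(1+w)^2$. If $\ell$ and the real parameter $\ve$ tend to $0$, this function has a single critical point in $[0,3/2]$, a maximum at $w=1+o(1)$. For $\ve=0$ this point corresponds to $z^*$. The centres of the two orbits of Theorem \ref{two} are therefore the points $w=1$ of $G_0$ and $G_1$, and that theorem gives
\begin{equation}\label{sign}
\partial_wG_0(1,0)>0>\partial_wG_1(1,0).
\end{equation}
The stable curves are the mirror images of the unstable curves for $-\ve$. Hence the zeros of
$$\Delta_\nu(w,\ve)=G_\nu(w,\ve)-G_\nu(1/w,-\ve),\qquad\nu=0,1,$$
give orbits in the sense of Section 4, and the order of a zero in $w$ is the multiplicity of the orbit. We use the variable
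$$x=\frac{\log w}{(k-1)\ell}.$$

\begin{pro}\label{shape}
There are numbers $B_\ell>0$ such that, as $\ell\to0$,
$$\Delta_1(w,0)/B_\ell\to-\sin2\pi x$$
locally uniformly in $x\in\mathbb C$.
\end{pro}
\begin{proof}
The limit of $\Delta_1$ vanishes for $\ve=0$, and its $\ve$-derivative at $w=1$ is $2q(1)>0$. On a fixed neighbourhood $|\log w|\le\eta$, $|\ve|\le\eta$ we can therefore write
$$\Delta_1(w,\ve)=(\ve-\ve_*(w))\,Q(w,\ve).$$
Here $\ve_*\to0$, and $Q$ converges to a function without zeros which is positive at real points. As a function of $x$, $\ve_*$ is odd and real on the real axis, and $\ve_*'(0)>0$ by \eqref{sign}.

For real $x$, advancing the orbit with parameter $\ve_*(x)$ by two steps gives $\ve_*(F(x))=\ve_*(x)$. By \eqref{ode}, $F$ is increasing and $F(x)=x+1+o(1)$. So real zeros are counted modulo shifts on the interval $[0,F(0))$. The range of $\ve_*$ on the real axis is an interval $[-m,m]$ with $0<m\to0$.

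For $\ve\in[-m,m]$ the parameters $(\theta_1,\theta_2)$ lie in $\mathcal D$. Let $N(\ve)$ be the total multiplicity of the upper orbits, the lower orbits, and the orbits given by real zeros of $\Delta_1(\cdot,\ve)$. We need three facts.

(i) {\sl Real primary orbits are given by real zeros.} By Definition \ref{prim} and the position of the maximum of $\xi$, the point $P_{2J}$ lies on the unstable graph with $w\le1+o(1)$. Likewise $P_{2J+2}$ lies on the stable graph with $w\ge1-o(1)$. So $P_{2J+1}$ gives a zero with $w=1+o(1)$.

(ii) {\sl If $\eta$ is small, non-real zeros give upper or lower orbits.} Let $\im w>0$. On the unstable graphs each step changes $\Arg w$ by $O(\ell|\im w|)$, and $\ell\sum_n|w_n|=O(1)$ along the backward orbit. Thus $0<\Arg w_n=O(\eta)$ along it. The functions $r/\ell$ and $s/\ell$ are real on the real axis and close to $1/(1+w)$ and $w/(1+w)$. Hence $\im r<0<\im s$, with small arguments. The same argument with $1/w$ applies to the forward orbit. Taking principal roots for $u$ and $v$, we obtain an upper orbit.

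(iii) {\sl For $\ve=0$, real zeros give primary orbits.} Let $J$ be the last index with $z_J\le z^*$. Suppose that $z'_{J+1}>z^*$. Then $z_{J+1}$ and $z'_{J+1}$ give points of the graph $G_0$ beyond the maximum of $\xi$, with the same value of $\xi$. They coincide, so $w=1$ lies beyond the maximum. This contradicts \eqref{sign}.

By (i), (ii) and Lemma \ref{clopen}, the orbits counted by $N$ form a set which is compact modulo shifts and open among all orbits. By Lemma \ref{iso}, $N$ is finite and constant on $[-m,m]$. By (i), (iii) and Theorem \ref{two}, $N(0)=2$.

On $[0,F(0))$ the function $\ve_*$ takes every value in $[-m,m]$ at least twice, counted with multiplicity. So it takes each of them exactly twice there and, by (ii), at no non-real point. In particular all zeros of $m^2-\ve_*^2$ are double. We can thus write $\ve_*=m\sin\Psi$, with $\Psi$ holomorphic on the disc $|x|<\eta/((k-1)\ell)$, $\Psi(0)=0$ and $\Psi'(0)>0$. The function $\Psi$ is real exactly on the real axis, so it increases there. Counting the zeros of $\ve_*$ gives $\Psi(F(0))=2\pi$.

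By Rogosinski's theorem \cite[Section 2.8]{Du}, a function $\zeta+\sum_{n\ge2}c_n\zeta^n$ on the unit disc which is real exactly on the real axis has $|c_n|\le n$. The radius of our disc tends to infinity, so $\Psi/\Psi'(0)\to x$ locally uniformly. Since $F(0)\to1$, we get $\Psi\to2\pi x$. It remains to put $B_\ell=m\,Q(1,0)$.
\end{proof}

\subsection{The order of the transition}
Now $\ve=0$, and we omit it from the notation. If $\ell n\ge K_0$ and $\ell(2C-n)\ge K_0$, each real root near $1$ of
\begin{equation}\label{match}
\Delta_{n\bmod2}(w)+E_n(w)-E_{2C-n}(1/w)=0
\end{equation}
gives a solution of \eqref{rs} with $w_n=w$. For $n=C$ the root $w=1$ gives a symmetric solution $X^{\rm sym}$.

Fix a small $\ell>0$ and let $C\to\infty$. Then $E_{C\pm2}\to0$ uniformly, by Lemma \ref{graphs}. By \eqref{sign}, equation \eqref{match} with $n=C+2$ has a root tending to $1$. For $X^{\rm sym}$ the value $w_{C+2}$ stays away from $1$. So there are several solutions for all large $C$. Together with Proposition \ref{uniq} this shows that
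\begin{equation}\label{lc}
\log\lambda_c\to0,\qquad C\log\lambda_c\to\infty\qquad(C\to\infty).
\end{equation}

From now on $\lambda=\lambda_c$ and $C$ is large. By \eqref{lc}, Lemma \ref{graphs} and Proposition \ref{shape} apply. Let
$$D(x)=\Delta_{C\bmod2}(w)+E_C(w)-E_C(1/w).$$
For $X^{\rm sym}$, the number $\gamma'(1)$ of Lemma \ref{shoot} has the sign of $D'(0)$. By \eqref{prof} we have $A_C:=2(k-1)\ell E_C'(1)>0$ and
\begin{equation}\label{wall}
\big(E_C(w)-E_C(1/w)\big)/A_C\to x
\end{equation}
locally uniformly in $x\in\mathbb C$.

\medskip
{\bf Case $C$ even.} By \eqref{sign} and \eqref{wall} we have $D'(0)>0$. If the solution at $\lambda_c$ were unique, Lemma \ref{shoot} would give uniqueness on a neighbourhood of $\lambda_c$. This contradicts the definition of $\lambda_c$. Hence $\delta(\lambda_c)>0$.

\medskip
{\bf Case $C$ odd.} There is uniqueness below $\lambda_c$, so Lemma \ref{shoot} gives $D'(0)\ge0$. We claim that
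\begin{equation}\label{neg}
D(x)<0\qquad\text{for }-2\le x<0 .
\end{equation}
Indeed, by Proposition \ref{shape}, \eqref{wall} and $D'(0)\ge0$, every sequence of odd $C\to\infty$ has a subsequence with $B_\ell/A_C\to\kappa\in[0,1/(2\pi)]$. Along it the even functions $D(x)/(A_Cx)$ converge in $C^2[-2,2]$ to $1-\kappa\sin(2\pi x)/x$. This limit is positive, except at $x=0$ when $\kappa=1/(2\pi)$. In that case its second derivative at $0$ is positive. Then $D(x)/x>D'(0)\ge0$ on a fixed punctured neighbourhood of $0$. This proves \eqref{neg}.

Suppose that the maximal solution $(P_n)$ differs from $X^{\rm sym}$. Its value $s_0$ is then smaller than that of $X^{\rm sym}$, so $P_C$ lies on the graph in $W_C$ with $w_C<1$. The following points move along the graphs, and $x$ increases by $1+o(1)$ every two steps. Let $n\ge C$ be the last odd index with $w_n<1$. The corresponding value $x_n$ lies in $[-2,0)$.

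At $P_n$ we have $(w,S)=(1,1)+o(1)$. On every bounded time interval the forward orbit of $P_n$ therefore follows the solution $w=e^{(k-1)t}$, $S=1$ of \eqref{ode}. Since the orbit ends at $s=1$, we get $\ell(2C-n)\to\infty$. After $O(1/\ell)$ steps we have $1/w\le d$, and by Lemma \ref{order} this remains true up to the wall. Lemma \ref{graphs}(3), applied to the reflected solution, shows that $\iota P_n$ lies on the graph in $W_{2C-n}$. Thus $w_n$ solves \eqref{match}. Using $E_n\le E_C\le E_{2C-n}$ we obtain
$$0=\Delta_1(w_n)+E_n(w_n)-E_{2C-n}(1/w_n)\le D(x_n),$$
which contradicts \eqref{neg}.

So the maximal solution is symmetric, and by Lemma \ref{order} it is the only solution at $\lambda_c$. By compactness all solutions converge to it as $\lambda\to\lambda_c$. The marginals depend continuously on the solution, hence $\delta(\lambda)\to0=\delta(\lambda_c)$.

\medskip
Together with Proposition \ref{red}, these arguments establish our main result.

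\begin{thm}\label{main}
For every $k\ge2$ there is $C_0(k)$ such that the multi-state hard-core model on $\Gamma^k$ has the following properties.
\begin{itemize}
\item[1.] As $C\to\infty$ we have $\lambda_c\to1$ and $C\log\lambda_c\to\infty$.
\item[2.] If $C\ge C_0(k)$ is even, there are several Gibbs measures at $\lambda_c$, and the transition is of first order.
\item[3.] If $C\ge C_0(k)$ is odd, the Gibbs measure at $\lambda_c$ is unique, and the transition is of second order.
\end{itemize}
\end{thm}

\begin{rk}
The proof needs no estimate for the size $B_\ell$ of the splitting. It uses only the signs \eqref{sign} and the shape in Proposition \ref{shape}, and both come from the count of primary orbits.
\end{rk}

\begin{rk}
Theorem \ref{two} holds for every $\lambda>1$, but the comparison with the walls in Section 5 requires large $C$ and gives no explicit value of $C_0(k)$. Theorem \ref{main} concerns the smallest activity at which uniqueness is lost. We do not prove that uniqueness fails for every $\lambda>\lambda_c$.
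\end{rk}

\end{document}
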